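# Global chaos suppression in the parametrically driven Lorenz system: a sharp threshold for tones, and none for noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Averaging predicts that a rapid parametric force removes chaos from the Lorenz system by lowering its effective control parameter. We determine, with proofs, for which initial data this prediction holds. For one or several incommensurate tones it holds for all initial data if each tone is weaker than an explicit threshold given by elliptic integrals. Above the threshold there are resonant solutions whose size diverges with the driving frequency, and the sign of a second explicit constant decides whether they form an attractor or a set of measure zero. For noise with a continuous spectrum there is no such threshold. At the standard parameters, one fast tone can bring almost every solution to rest but never all of them, six incommensurate tones are necessary and sufficient for all, and band-limited noise is also sufficient.

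## I. Introduction

A rapid modulation can stabilize an unstable state without any measurement of the system, as it does for Kapitza's pendulum [1]. The theory of such vibrational control rests on averaging [2]. Its general theorems are local or semiglobal: a bounded set of initial data is fixed first, and the frequency is then taken large enough for that set [3]. Whether a single force controls the whole phase space is left open. Stabilization by noise is likewise well understood for linear systems [4].

For the Lorenz system, Franz and Zhang [5] found numerically that periodic forcing can both suppress and create chaos. Coti Zelati and Hairer [6] proved that additive noise can induce a transition. The closest work to ours is that of Choe, Benner and Kivshar [7]. They replaced the control parameter $r$ by $r(1+k\cos\omega t)$ and obtained, by formal averaging, a Lorenz system with parameter $r_{\rm eff}=r-\sigma r^2k^2/2\omega^2$. They found an analogous formula for band-limited noise and proposed $r_{\rm eff}\le1$ as the condition for stabilizing the origin in both cases. Simulations and a circuit experiment supported this criterion.

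In this paper we solve the global problem. Large solutions oscillate rapidly, so some of them resonate with the force however large $\omega$ is. We find exactly when this resonance can balance dissipation, and we show that tones and noise with the same $r_{\rm eff}$ can have different global dynamics. We borrow three ideas: the integrable pendulum limit that Robbins and Sparrow used for large $r$ [8], the reduction near a resonance to a pendulum with torque [9], and Bourgain's uniform Wiener–Wintner estimate [10].

Section II derives the criteria, which are collected in Theorem 1 for tones and Theorem 2 for noise. Section III evaluates them at the standard parameters, and Sec. IV gives the conclusions.

## II. Theoretical approach

### A. Model

We study
$$\dot x=\sigma(y-x),\qquad \dot y=r[1+f(t)]x-y-xz,\qquad \dot z=xy-bz, \tag{1}$$
assuming throughout that $r>0$ and $1\le b<2\sigma$. Solutions exist for all times, because the quadratic terms conserve $x^2+y^2+z^2$. We write the force as
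$$\sigma rf(t)=\frac{d}{dt}a(\omega t),$$
where $a$ is a fixed signal of zero mean. The force $k\cos\omega t$ corresponds to a sinusoid $a$ of amplitude $\sigma rk/\omega$.

Put $p=\sigma y-ax$, $q=\sigma z$ and $u=(x,p,q)$. Then, exactly,
$$\begin{aligned}\dot x&=p+(a-\sigma)x,\\ \dot p&=-xq-(1+a)p+[\sigma r+(\sigma-1)a-a^2]x,\\ \dot q&=xp+ax^2-bq.\end{aligned}\tag{2}$$
All our signals satisfy, locally uniformly in $t$ as $\omega\to\infty$,
$$\int_0^ta(\omega s)\,ds\to0,\qquad\int_0^ta(\omega s)^2ds\to\langle a^2\rangle t. \tag{3}$$
The averaged equations are
$$\dot x=p-\sigma x,\quad \dot p=\sigma r_{\rm eff}x-p-xq,\quad\dot q=xp-bq,\qquad r_{\rm eff}=r-\frac{\langle a^2\rangle}{\sigma}. \tag{4}$$
This is the effective Lorenz system of Ref. [7].

Define $W=q-x^2/2$ and $B=(p^2+q^2)^{1/2}$. Since $\dot W=-bW+(\sigma-b/2)x^2$, every solution enters $\Omega=\{W\ge-1\}$ and stays there. In $\Omega$ we have $x^2\le2(B+1)$, so $|x^2q|\le4|u|^2$. The only cubic term in $u\cdot\dot u$ is $ax^2q$. Hence
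$$\Big|\frac d{dt}\ln|u|\Big|\le C(1+a^2)\quad\text{in }\Omega\setminus\{0\}. \tag{5}$$
Here and below, constants are independent of $\omega$.

By (3) and (5), a sequence of solutions with $\omega\to\infty$ and bounded initial data in $\Omega$ is equicontinuous on finite intervals. Passing to the limit in the integral form of (2) shows that its limits solve (4). If $u(0)\to0$, the limits of $u/|u(0)|$ solve the linearization of (4).

For $r_{\rm eff}<1$, the function $\frac12[\sigma(2-r_{\rm eff})x^2+p^2+q^2]$ has the negative definite derivative
$$-\sigma^2(2-r_{\rm eff})x^2+2\sigma xp-p^2-bq^2$$
along (4) and along its linearization. So there is a $T\ge1$ such that all solutions of both systems obey
$$|u(T)|\le e^{-1}|u(0)|. \tag{6}$$

We also use a standard *cone test*. Take coordinates $(\xi,\zeta)$ on a compact convex set. For the difference of two solutions in that set, put $Z=|\Delta\xi|^2-|\Delta\zeta|^2$. Suppose $\dot Z\ge\gamma Z$ whenever $Z>0$, for some $\gamma>0$. Two solutions that stay in the set forever must then have $Z\le0$. At a given time, each slice $\zeta=\text{const}$ therefore contains at most one such solution. By Fubini's theorem and a union over integer starting times, the solutions that eventually stay in the set have initial data of measure zero.

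### B. Large-amplitude motion

Set $x=\rho X$ and $(p,q)=\rho^2(P,Q)$, and scale $B$ and $W$ by $\rho^2$. On bounded sets of the new variables,
$$\begin{aligned}\dot X&=\rho P+(a-\sigma)X,\\ \dot P&=-\rho XQ-(1+a)P+O\big((1+a^2)/\rho\big),\\ \dot Q&=\rho XP+aX^2-bQ.\end{aligned}\tag{7}$$
It follows that
$$\dot W=\sigma X^2-bQ,\qquad B\dot B=-P^2-bQ^2+a(X^2Q-P^2)+O\big((1+a^2)/\rho\big). \tag{8}$$

The terms of order $\rho$ describe a pendulum with integrals $B$ and $W$. Write $W/B=c=1-2m$, and let $K,E$ be the complete elliptic integrals of parameter $m$. The pendulum orbits are
$$X=2\sqrt{mB}\,{\rm cn},\qquad P=-2\sqrt m\,B\,{\rm sn}\,{\rm dn},\qquad Q=B(2\,{\rm dn}^2-1),$$
with argument $K\theta/\pi$. The angle $\theta$ advances at the rate $\rho\nu$, where $\nu=\pi\sqrt B/K$.

Define
$$D=\frac EK-1+m,\qquad \kappa=\frac{d\ln K}{dm}=\frac{D}{2m(1-m)},\qquad \Pi=\frac43\,[2m(1-m)-cD].$$
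The $\theta$-means of $X^2$ and $P^2$ are $4BD$ and $B^2\Pi$ [11]. The means of $\sigma X^2-bQ$ and $P^2+bQ^2$ are therefore $BG$ and $B^2\Gamma$, where
$$G(m)=(4\sigma-2b)D-bc,\qquad\Gamma(m)=b-(b-1)\Pi. \tag{9}$$
Also $X^2Q-P^2=-\nu^2\partial_\theta^2Q$. The Fourier series of ${\rm dn}^2$ [11] gives
$$\frac{X^2Q-P^2}{B^2}=\sum_{j\ge1}g_j\cos j\theta,\qquad g_j(m)=4\Big(\frac\pi K\Big)^4\frac{j^3n^j}{1-n^{2j}}, \tag{10}$$
where $n=\exp[-\pi K(1-m)/K(m)]$ is the nome.

For $0\le m\le1/2$ these functions have the following properties.

- Since $D=m\langle{\rm cn}^2\rangle\le m/2$, we have $0\le c\kappa\le1/4$, and $D'=1/2-\kappa D$ lies in $[3/8,1/2]$. Thus $G$ increases and has a unique zero $m_*\in(0,1/2)$.
- We have $\Pi'=\frac43(2c+2D-cD')>0$ and $0\le\Pi\le1$. Thus $\Gamma$ is nonincreasing and $\Gamma\ge1$.
- From $n\le e^{-\pi}$ and $2K/\pi=(1+2\sum_{i\ge1}n^{i^2})^2$ we get $d\ln g_j/d\ln n\ge1-16\sum_{i\ge1} i^2n^{i^2}>0$. Thus each $g_j$ increases. Moreover $g_{j+1}\le8e^{-\pi}g_j$, and $8e^{-\pi}<1$.

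The constants that govern the problem are
$$A_j^*=\frac{2\Gamma(m_*)}{g_j(m_*)},\qquad A_*=A_1^*, \tag{11}$$
$$\Lambda=\frac{G'}{2(1-c\kappa)}\bigg|_{m_*}=\frac{\sigma+b/2-(2\sigma-b)\kappa D}{1-c\kappa}\bigg|_{m_*},\qquad\mu=\Lambda-(\sigma+b+1). \tag{12}$$
The $A_j^*$ increase at least geometrically with $j$.

*Limit motions.* Take a sequence of solutions in $\Omega$ with $\omega\to\infty$ and $|u(0)|\to\infty$. Choose $\rho$ so that the scaled $B(0)$ equals one, and pass to a subsequence with $\omega/\rho\to\chi\in[0,\infty]$. By (3), (5) and (8), a further subsequence of $(B,W)$ converges locally uniformly to a locally Lipschitz limit with $B>0$ and $0\le m\le1/2$.

Where $m$ is bounded away from zero, $\dot\theta=\rho\nu+O(1+a^2)$. Take window lengths $d\to0$ with $\rho d$ bounded. Then $\theta(t+s)-\theta(t)-\rho\nu(t)s\to0$ uniformly for $0\le s\le d$, where $\nu(t)$ now denotes the limit frequency.

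Let $\psi$ be continuous with compact support in $\{t:m(t)>0\}$, and let $\tilde a(t)$ be either $1$ or $a(\omega t)$. Shifting the integration variable by $s$ and averaging over $s$ gives
$$\Big|\int\psi\,\tilde a\,e^{ij\theta}dt\Big|\le\int|\psi(t)|\,\Big|\frac1d\int_0^d\tilde a(t+s)e^{ij\rho\nu(t)s}ds\Big|\,dt+o(1). \tag{13}$$
For $\tilde a=1$, $j\ne0$ and $d=L/\rho$, the right side is $O(1/L)+o(1)$ with $L$ arbitrary. The terms of (8) that do not contain $a$ may therefore be replaced by their means. Times at which $m$ is small cause no difficulty, since all oscillating terms are $O(m)$.

Every limit motion thus satisfies, almost everywhere,
$$\dot W=BG,\qquad\dot B=B(\mathcal P-\Gamma), \tag{14}$$
where $\mathcal P$ is a weak $L^2_{\rm loc}$ limit of $a\sum_jg_j\cos j\theta$. Equivalently,
$$-2\dot m=G+c(\Gamma-\mathcal P),\qquad 2\dot\nu/\nu=(1-c\kappa)(\mathcal P-\Gamma)+\kappa G. \tag{15}$$

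### C. Periodic and quasiperiodic driving force

Let
$$a(s)=\sum_{l=1}^NA_l\cos(\lambda_ls+\beta_l), \tag{16}$$
where $A_l,\lambda_l>0$ and $\lambda_l/\lambda_{l'}$ is irrational for $l\ne l'$. The force of Ref. [7] has $N=1$. Here $r_{\rm eff}=r-\sum A_l^2/2\sigma$.

Take $d=L/\rho$ in (13), pass to the limit, and then let $L\to\infty$. Dominated convergence gives
$$|\mathcal P|\le\frac12\sum_{j,l}A_l\,g_j(m)\,\mathbf 1_{\{j\nu=\chi\lambda_l\}}\quad\text{a.e.} \tag{17}$$
At each time at most one term is nonzero.

**1. Resonances that can hold a solution.** Consider a limit motion defined for all $t\in\mathbb R$. A Lipschitz function has zero derivative almost everywhere on each level set. So, by (17), at almost every time either $\mathcal P=0$ or $\dot\nu=0$. In the second case (15) gives
$$\mathcal P=\Gamma-\frac{\kappa G}{1-c\kappa},\qquad-2\dot m=\frac G{1-c\kappa}. \tag{18}$$
In both cases $-2\dot m\ge G>0$ when $m>m_*$. Going backward in time, such a motion would violate $m\le1/2$. Hence $m\le m_*$ and $G\le0$ at all times.

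If $\mathcal P=0$, it follows that $\dot\nu/\nu\le-3/8$. If $\mathcal P\ne0$, then (17), (18) and monotonicity give
$$\Gamma(m_*)\le\mathcal P\le\tfrac12A_lg_j(m_*).$$
Thus $\ln\nu$ decreases at a rate of at least $3/8$, except that it may pause when $\nu/\chi$ belongs to the finite set
$$\mathcal R=\{\lambda_l/j:\ A_l\ge A_j^*\}.$$

We now return to actual solutions. Put $\ell=\ln(\nu/\omega)$, with $\nu$ computed from the unscaled $B$. Fix a small $\eta>0$. There is an $R_0$ such that, if $\omega$ is large, the solution has been in $\Omega$ long enough, and $B(t)\ge R_0$, then
$$\begin{aligned}\ell(t+s)&\le\ell(t)+\eta/2&&\text{for }0\le s\le1,\\ \ell(t+1)&\le\ell(t)-\eta/2&&\text{if }{\rm dist}(\ell(t),\ln\mathcal R)\ge\eta.\end{aligned}\tag{19}$$
Otherwise, translating a sequence of counterexamples in time would give a limit motion on $\mathbb R$ that contradicts the preceding paragraph. Translation is allowed because (3) and (17) hold for any choice of the phases along the sequence.

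Sample the solution at integer times, setting $\ell=-\infty$ when $B<R_0$. By (5), a step starting from $B<R_0$ ends at a bounded value of $B$. For large $\omega$ it therefore ends far below $\ln\mathcal R$.

For each $\ell_0\in\ln\mathcal R$, the inequalities $\ell\le\ell_0+2\eta$ and $\ell<\ell_0-\eta$ persist once they hold, by (19). Outside the zones they delimit, $\ell$ falls by at least $\eta/2$ per step. So there are only two possibilities.

- The solution passes below all the zones, or $\mathcal R$ is empty. Since $\nu^2$ is comparable to $B$, we obtain $\limsup_{t\to\infty}|u|\le R$, with $R$ independent of $\omega$ and of the solution. We call such a solution *small*.
- Eventually $|\ell(t)-\ell_0|\le3\eta$ for one $\ell_0\in\ln\mathcal R$. We call such a solution *locked*.

For locked solutions, $\limsup|m-m_*|$ is arbitrarily small when $\eta$ is small and $\omega$ is large. If not, there would be a limit motion with constant $\nu$ and $m(0)\ne m_*$. But the only solution of (18) that stays in $[0,1/2]$ for all real times is $m\equiv m_*$.

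**2. Small solutions.** Both $a$ and $a^2-\langle a^2\rangle$ have bounded primitives. On a bounded set, the usual near-identity averaging transformation therefore turns (2) into an $O(1/\omega)$ perturbation of (4) in $C^1$ that fixes the origin. For large $\omega$ this has four consequences.

(i) Every small solution eventually stays in any preassigned neighborhood of the global attractor of (4). This follows by comparing $u(t+T_1)$ with the image of $u(t)$ under (4), for a fixed large $T_1$.

(ii) If $r_{\rm eff}<1$, every small solution tends to zero exponentially, by (6).

(iii) If $r_{\rm eff}>1$, the origin is a saddle. By the cone test, the solutions that stay near it have measure zero. They converge to it, since the test applied against the zero solution gives $|\xi|\le|\zeta|$, where $\zeta$ denotes the contracting coordinates.

(iv) Let $\sigma=10$, $b=8/3$ and $1<r_{\rm eff}\le12$. Then every small solution tends to the origin or to one of two stable solutions within $O(1/\omega)$ of the nonzero equilibria of (4).

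For (iv) we use Parker's computer-assisted theorem [12]: in this range the Lorenz system is gradient-like, with a function whose derivative along solutions is at least $(y-x)^2$. Every nonconstant orbit in the attractor thus runs from the origin to one of the two sinks. The attractor minus a small ball about the origin is then a compact subset of their basins. By (i), a small solution either stays near the origin or reaches a neighborhood of a sink, where the perturbed flow is a contraction.

**3. Equations near a resonance.** Fix $\nu_0=\lambda_l/j$ with $A_l>A_j^*$. Take $\rho=\omega$, $\varepsilon=1/\omega$ and $s=\omega t$, and let a prime on a dynamical variable denote $d/ds$. Since $\partial W/\partial m=-2B(1-c\kappa)\ne0$ at fixed $\nu$, we can use the coordinates $(\theta,\nu,W)$. Let $W_0>0$ correspond to $(\nu_0,m_*)$.

Near $\nu_0$, the only resonant Fourier modes of the $O(\varepsilon)$ field are the constant mode and $e^{\pm i\varphi}$, where $\varphi=j\theta-\lambda_ls-\beta_l$. All other divisors are bounded away from zero, and the coefficients are analytic in $\theta$. A near-identity transformation therefore gives
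$$\begin{aligned}\varphi'&=j\nu-\lambda_l+\varepsilon\Theta(\varphi,\nu,W)+O(\varepsilon^2),\\ \nu'&=\varepsilon V(\varphi,\nu,W)+O(\varepsilon^2),\\ W'&=\varepsilon H(\nu,W)+O(\varepsilon^2).\end{aligned}$$
The remainder bounds hold with derivatives, uniformly in $s$. Here $H=BG$, and $V$ is the value of $\dot\nu$ in (15) for $\mathcal P=\frac12A_lg_j\cos\varphi$. At $(\nu_0,W_0)$ we have $H=0$ and $H_W=-\Lambda$.

The $O(\varepsilon)$ field in (7) has constant divergence $-(\sigma+b+1)$. The volume density $\varrho(\nu,W)$ does not depend on $\theta$, because the pendulum flow preserves volume. The divergence identity thus holds mode by mode:
$$\varrho\,\Theta_\varphi+(\varrho V)_\nu+(\varrho H)_W=-(\sigma+b+1)\varrho.$$
At $(\nu_0,W_0)$ this reads $\Theta_\varphi+V_\nu=\mu-(\varrho_\nu/\varrho)V$.

Replace $\nu$ by the exact velocity $v=\varphi'$, and put $w=W-W_0$. Then
$$\varphi'=v,\qquad v'=\varepsilon F(\varphi,v,w)+O(\varepsilon^2),\qquad w'=\varepsilon H+O(\varepsilon^2), \tag{20}$$
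where $F=jV+v\Theta_\varphi$ and $H$ are evaluated at $\nu=\nu_0+v/j$. For constants $c_0,c_1$ and $\alpha>0$,
$$\begin{aligned}F&=F_0(\varphi)(1+c_0v)+\mu v+O(|w|+v^2),\\ H&=-\Lambda w+c_1v+O(v^2+w^2),\\ F_0&=\alpha\,[(A_l/A_j^*)\cos\varphi-1].\end{aligned}$$
We treat $\varphi$ as a real variable. All zeros of $F_0$ are simple.

**4. Existence and stability of locked solutions.** Let $\varphi_0$ be a zero of $F_0$. Put
$$\delta=\sqrt\varepsilon,\qquad\tau=\delta s,\qquad v=\delta h,\qquad w=\delta^2c_1(\varphi-\varphi_0)+\delta^{4/3}\zeta.$$
On bounded sets, with remainders estimated in $C^1$,
$$\varphi_\tau=h,\qquad h_\tau=F_0(1+c_0\delta h)+\delta\mu h+O(\delta^{4/3}),\qquad\zeta_\tau=-\delta\Lambda\zeta+O(\delta^{5/3}). \tag{21}$$

If $F_0'(\varphi_0)>0$, the planar system with $\delta=0$ has a saddle, with expanding and contracting coordinates $\xi_\pm$. Consider the box $|\xi_\pm|\le\vartheta_0$, $|\zeta|\le1$, with $\vartheta_0$ small and fixed. For small $\delta$ the field points strictly outward on the two $\xi_+$ faces and strictly inward on the others.

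On a segment joining those two faces, the points that exit through either face form disjoint, nonempty, relatively open sets. So some solution never leaves the box. It satisfies $z\ge\text{const}\cdot\omega^2$ for all $t\ge0$, because $q\ge W$ and $W_0>0$. By the cone test, with $\xi_+$ as the expanding coordinate, the solutions that stay in the box have measure zero.

If $F_0'(\varphi_0)<0$, the planar system with $\delta=0$ has a center. A quadratic change of variables removes its quadratic terms, which are nonresonant. A uniformly bounded linear change then brings the planar linear part of (21) to $(\delta\mu/2)I$ plus a skew-symmetric matrix. Call the new planar coordinates $\xi$.

In the ball $|(\xi,\zeta)|\le\delta^{3/5}$, the symmetric part of the Jacobian is
$$\delta\,{\rm diag}(\mu/2,\ \mu/2,\ -\Lambda)+O(\delta^{6/5}),$$
and the entries coupling $\xi$ with $\zeta$ are $O(\delta^{4/3})$. The field at the center of the ball is $O(\delta^{5/3})=o(\delta\cdot\delta^{3/5})$.

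If $\mu>0$, the cone test shows that the solutions staying in the ball have measure zero. If $\mu<0$, the ball is forward invariant and the flow contracts it. For $N=j=1$ the equations then have the period of the force, so the period map has an attracting fixed point. In one period $\theta$ advances by $2\pi$, which reverses the signs of $x$ and $y$. The attracting orbit therefore has twice the driving period.

**5. For $\mu>0$ there are no other locked solutions.** We show that every locked solution ends in one of the boxes or balls of step 4.

Let $\bar F(v,w)$ be the $\varphi$-mean of $F$. Choose the resonance zone so narrow that $\bar F\le-\alpha/2$ and $H_w\le-\Lambda/2$ in it. Let $\Psi$ be a periodic $\varphi$-primitive of $F-\bar F$, with $|\Psi|\le M$. By (20), the function $\mathcal E=v^2/2-\varepsilon\Psi$ obeys
$$\mathcal E'=\varepsilon\bar Fv+O(\varepsilon^2). \tag{22}$$

In the region $\mathcal E\ge2M\varepsilon$ we have $v^2\ge2M\varepsilon$. There $\mathcal E'$ has the sign of $-v$ and is bounded away from zero. A locked solution cannot be in this region with $v<0$, since $\mathcal E$ would grow without bound. With $v>0$ it leaves in finite time and cannot return. Hence eventually $v=O(\delta)$, and the $w$ equation then gives $w=O(\delta)$.

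Now (22) becomes $\mathcal E'=-\varepsilon\alpha\varphi'+O(\varepsilon^2)$, with $\mathcal E=O(\varepsilon)$. Therefore
$$|\varphi(s)-\varphi(s_1)|\le C(1+\varepsilon|s-s_1|).$$
We also have $w'=-\varepsilon\Lambda w+\varepsilon c_1\varphi'+O(\varepsilon^2)$. Variation of constants and one integration by parts improve the bound to $w=O(\delta^2)$ for large $s$. So $h$ is eventually bounded independently of $\delta$, and
$$\varphi_\tau=h,\qquad h_\tau=F_0(1+c_0\delta h)+\delta\mu h+O(\delta^2). \tag{23}$$

Let $U(\varphi)$ be a primitive of $-F_0$, so that $U-\alpha\varphi$ is periodic. Choose $\gamma>0$ with $\gamma\max|F_0'|\le\mu/2$, and set
$$\mathcal L=\tfrac12h^2-\tfrac13c_0\delta h^3+U(\varphi)+\delta\gamma F_0h.$$
Then, for some $\gamma_1>0$,
$$\mathcal L_\tau=\delta\big[(\mu+\gamma F_0')h^2+\gamma F_0^2\big]+O\big(\delta^2(|h|+|F_0|)\big)\ge\gamma_1\delta(h^2+F_0^2)-C\delta^3.$$
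Thus $\mathcal L$ increases at a rate bounded away from zero outside discs of radius $O(\delta)$ about the equilibria $(\varphi_0,0)$. Within each disc it varies by $O(\delta^2)$.

Fix a small $\vartheta>0$. An excursion from a disc to distance $\vartheta$ raises $\mathcal L$ by at least a constant times $\delta$, which exceeds any loss in the disc. So either the solution eventually stays within $\vartheta$ of one equilibrium, or $\mathcal L$ is unbounded above. In the latter case $\varphi$ is unbounded above.

To exclude this case, take a regular value of $U$ and let $\varphi_1$ be the leftmost point at which it is attained. For $\delta=0$, the orbit of (23) through $(\varphi_1,0)$ is an unbounded curve that separates the plane, and $h\to-\infty$ along it. A solution with bounded $h$ and with $\varphi$ unbounded above must cross a translate of this curve by a multiple of $2\pi$. It then follows that curve to within $O(\delta)$ for any fixed time, which violates the bound on $h$.

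The solution therefore stays near one equilibrium, with $\zeta=O(\delta^{2/3})$. Near a saddle it lies in the box of step 4. Near a center, $\mathcal L-U(\varphi_0)$ is comparable to the squared distance from the center. It cannot exceed its $O(\delta^2)$ maximum on the disc, since it would then increase without bound. The distance is thus $O(\delta)$, and the solution lies in the ball of step 4.

There are countably many boxes and balls, so the locked solutions have measure zero. Steps 1–5 prove the following criterion.

**Theorem 1.** *Fix $r>0$, $1\le b<2\sigma$ and a signal (16). For all sufficiently large $\omega$:*

*(a) If $\max_lA_l<A_*$, every solution is small.*

*(b) If $\max_lA_l>A_*$, there are solutions with $z(t)\ge c_2\omega^2$ for all $t\ge0$, where $c_2>0$ is independent of $\omega$. If also $\mu<0$, their initial data contain an open set, and for $N=1$ they include an asymptotically stable orbit of twice the driving period.*

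*(c) If $\mu>0$ and no $A_l$ equals any $A_j^*$, Lebesgue-almost every solution is small.*

*Small solutions obey (i)–(iv). In particular, apart from the cases of equality, the origin is globally asymptotically stable for all large $\omega$ if and only if*
$$\sum_lA_l^2>2\sigma(r-1)\qquad\text{and}\qquad\max_lA_l<A_*. \tag{24}$$

The first inequality in (24) is the criterion of Ref. [7]. The second cannot be seen in the averaged equations, and it does not involve $r$.

### D. Random driving force

Now let $a$ be a stationary ergodic process with $C^1$ paths. Assume $\mathbb Ea=0$, $\mathbb Ea^2<\infty$ and $\mathbb E|a'|<\infty$, and assume that its spectral measure has no atoms. Condition (3) holds almost surely by Birkhoff's theorem.

This class contains the Gaussian version of the noise in Ref. [7]. Take $f(t)=\omega f_0(\omega t)$, where $f_0$ is a centered stationary Gaussian process whose spectral density is supported in a bounded band away from zero. Then $a$ is $\sigma r$ times the stationary primitive of $f_0$. If $P_f$ is the spectral density of $f$, Eq. (4) gives
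$$r_{\rm eff}=r(1-rK_\epsilon),\qquad K_\epsilon=2\sigma\int_0^\infty\frac{P_f(\lambda)}{\lambda^2}\,d\lambda,$$
in agreement with Ref. [7].

We first show that noise supplies no power to a limit motion. Put
$$\mathcal M_S(s)=\sup_{\lambda\in\mathbb R}\Big|\frac1S\int_0^Sa(s+s_1)e^{i\lambda s_1}ds_1\Big|.$$
Then $\mathbb E\mathcal M_S\to0$ as $S\to\infty$. This is the mean form of the uniform Wiener–Wintner theorem [10], and we recall the proof. Average the integrand over shifts in $[0,L]$, at an expected cost $O(L/S)$. The Cauchy–Schwarz inequality and the $L^1$ ergodic theorem give
$$\limsup_{S\to\infty}(\mathbb E\mathcal M_S)^2\le\frac1{L^2}\int_0^L\!\!\int_0^L\big|\mathbb E\,a(s_1)a(s_2)\big|\,ds_1ds_2.$$
The right side tends to zero as $L\to\infty$ by Wiener's lemma, because the spectrum has no atoms.

Fix a path for which Birkhoff's theorem holds for $a$, $a^2$, $|a'|$ and all $\mathcal M_S$ with integer $S$. Consider any limit motion on $[0,T]$.

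- If $\chi>0$, including $\chi=\infty$, take $d=S/\omega$ in (13). The inner average is at most $\mathcal M_S(\omega t)$. The limiting bound is $T\max|\psi|\,\mathbb E\mathcal M_S$, which is arbitrarily small.
- If $\chi=0$, take $d=L/\rho$. Replacing $a(\omega(t+s))$ by $a(\omega t)$ costs at most $C\omega d\int_0^T|a'(\omega t)|\,dt$, which tends to zero. The remaining term is $O(1/L)$.

Hence $\mathcal P=0$, and (14) gives $B(T)\le e^{-T}B(0)$.

Assume $r_{\rm eff}<1$, take $T$ from (6), and define the random variable
$$\Xi_\omega(a)=\sup_{u(0)\in\Omega\setminus\{0\}}\ln\frac{|u(T)|}{|u(0)|}.$$
Along any sequence $\omega\to\infty$, the initial data have a subsequence tending to zero, to a nonzero point, or to infinity. The first two cases are covered by (6), and the third by the estimate just proved. Therefore $\limsup_{\omega\to\infty}\Xi_\omega\le-1$ almost surely.

By (5), $|\Xi_\omega|\le C\int_0^T[1+a(\omega t)^2]\,dt$. This bound converges almost surely and in $L^1$. Fatou's lemma then gives $\mathbb E\,\Xi_\omega\le-1/2$ for all $\omega$ above a nonrandom $\omega_0$.

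Fix such an $\omega$. Once a nonzero solution has entered $\Omega$,
$$\ln|u(t+T)|-\ln|u(t)|\le\Xi_\omega\big(a(\omega t+\cdot)\big).$$
Integrating in $t$ and applying Birkhoff's theorem gives
$$\int_t^{t+T}\ln|u(s)|\,ds\le-t/2+o(t).$$
The exceptional set of paths does not depend on the solution. By (5), $\ln|u|$ varies by $o(t)$ on $[t,t+T]$. Finally, $a(\omega t)=O(t)$ because $\mathbb E|a'|<\infty$, so the same decay rate holds for $y=(p+ax)/\sigma$. We have proved the following.

**Theorem 2.** *Let $1\le b<2\sigma$, let $a$ be a process as above, and suppose $\mathbb Ea^2>\sigma(r-1)$. There are nonrandom $T$ and $\omega_0$ such that, for each $\omega\ge\omega_0$, with probability one every solution of (1) satisfies*
$$\limsup_{t\to\infty}\frac1t\ln|(x,y,z)(t)|\le-\frac1{2T}.$$

## III. Results for the standard parameters

Take $\sigma=10$ and $b=8/3$. The equation $G=0$ becomes $13D=c$. At its root,
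$$c\kappa=\frac{2c^2}{13(1-c^2)},\qquad\mu=\frac{37c\kappa-7}{3(1-c\kappa)}.$$
On $[0,1/8]$ we have $D'\ge\frac12-\frac{m}{8(1-m)}\ge\frac{27}{56}$. Hence $13D(1/8)>3/4$, so $m_*<1/8$ and $c>3/4$. It follows that $c\kappa>18/91>7/37$, and therefore $\mu>0$.

The constants can be evaluated from the standard series
$$D=\frac m2-\frac{m^2}{16}-\frac{m^3}{32}-\frac{41m^4}{2048}-\cdots,\qquad n=\frac m{16}+\frac{m^2}{32}+\frac{21m^3}{1024}+\frac{31m^4}{2048}+\cdots.$$
They give $m_*\approx0.11909$, $\Gamma\approx2.2996$, $n\approx0.007924$ and $g_1\approx0.4472$. Thus
$$A_*\approx10.28,\qquad A_2^*\approx162,\qquad\mu\approx0.37.$$
For large $\omega$ we draw the following conclusions.

*One tone.* By (24), global stabilization is possible only up to $r=1+A_*^2/20\approx6.29$. At $r=28$ the averaged criterion requires $A=\sigma rk/\omega>\sqrt{540}\approx23.2$, which is far above $A_*$. For such $A$, other than the isolated values $A_j^*$, almost every solution tends to the origin. Some solutions nevertheless keep $z$ of order $\omega^2$ forever. The example $k=6.5$, $\omega=70$ of Ref. [7] has $A=26$, which lies in this range of amplitudes.

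*Several tones.* Since $5A_*^2\approx529<540<6A_*^2$, global stabilization at $r=28$ requires six incommensurate tones, and six suffice. One choice is $A_l=10$ and $\lambda_l^2=1,2,3,5,6,7$, which gives $r_{\rm eff}=-2$. Four of these tones give $r_{\rm eff}=8$. By (iv), every solution then tends to the origin or to one of two stable oscillations, so chaos is absent from the whole phase space.

*Noise.* At $r=28$, the condition $K_\epsilon>27/784$ alone gives almost sure exponential decay of all solutions.

The case $\mu<0$ also occurs. From (12) and $c\kappa\le1/4$ we get $\mu<(\sigma-b-3)/3$. For $\sigma\le b+3$, for example $\sigma=5$ and $b=8/3$, a tone with $A>A_*$ therefore creates a stable large-amplitude oscillation even when $r_{\rm eff}<1$.

## IV. Conclusions

We have established when high-frequency averaging describes the parametrically driven Lorenz system on its whole phase space. For tones, the effective parameter $r_{\rm eff}$ must be supplemented by the sharp amplitude threshold $A_*$. Above that threshold, the sign of $\mu$ decides whether the resonant solutions are exceptional or attracting. For noise with a continuous spectrum, $r_{\rm eff}<1$ is sufficient by itself.

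The results are asymptotic. We give no explicit lower bound for $\omega$, so we make no claim about the particular frequencies used in Ref. [7]. We do not treat the borderline cases $A_l=A_j^*$, $\mu=0$ and $r_{\rm eff}=1$, or noise with $r_{\rm eff}>1$. For tones with $r_{\rm eff}>12$ we prove that small solutions end up near the attractor of the effective system, but not that they are regular.
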